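\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Infinitely many reentrant topological phases induced by 1D moir\'e potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 1D moir\'e Zeeman potential was recently found to drive a trivial chain of spin-1/2 fermions through two separate topological phases. How many such phases it can produce has remained open. Here we show that for coprime integer periods $a_1,a_2$ their number is at most the absolute signature of the $(a_1,a_2)$ torus knot. The bound is attained whenever $a_1a_2$ is not a multiple of four, or both periods are at least eight. The periods 3 and 7 thus support eight topological phases. We then show that, when the moir\'e period is incommensurate with the lattice, a single sweep of the moir\'e strength can cross infinitely many transitions between gapped trivial and gapped topological phases. This occurs at uncountably many values of the uniform field, for every irrational moir\'e period and every nonzero spin-flip hopping weaker than the spin-conserving one. Both effects are absent when the two hoppings are equal, the limit in which a renormalized Zeeman field describes the system.
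\end{abstract}

\maketitle

\section{Introduction}

Chiral-symmetric chains are among the simplest topological insulators. Their winding number counts zero-energy edge modes and remains well defined without translation symmetry~\cite{Mondragon,Prodan}. A spin-1/2 version has been proposed and realized with ultracold fermions in a Raman lattice~\cite{Liu,Song}. A spatial modulation can make a trivial chain topological, and it can do so repeatedly as its strength grows.

Zhang \textit{et al.}~\cite{Zhang} found such reentrance for a moir\'e Zeeman potential with periods 3 and 7. They observed two topological windows numerically and explained them by a renormalized Zeeman field, derived for equal hoppings. Further reentrant sequences occur in moir\'e-modulated~\cite{Zhang2} and quasiperiodic~\cite{Tezuka,Wang,Niu,Meng} chains. For multivalued disorder, the number of windows grows with the number of values taken by the disorder~\cite{Ji}. For Kitaev chains, DeGottardi \textit{et al.}~\cite{DeG1,DeG2} expressed the invariant through the normal-state transfer matrix. They showed that normal-state bands give rise to topological regions, which fuse as the pairing grows. Fractal phase diagrams have been reported for quasicrystalline Kitaev chains~\cite{Ghadimi,Caiger}, where the smaller spectral gaps were found not to interrupt the topological phase~\cite{Caiger}. These works leave two questions open. What is the largest number of windows that a given moir\'e potential supports? Can the number be infinite at fixed hopping strengths?

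In this work, we address both questions analytically for the model of Ref.~\cite{Zhang}. For commensurate potentials we prove an upper bound for all hopping strengths and show that it is attained. For the potential and hoppings of Ref.~\cite{Zhang}, a strong uniform field raises the number of transitions from four to sixteen. We then show that any irrational detuning of the moir\'e period allows infinitely many transitions. The second result uses three theorems on quasiperiodic operators~\cite{Avila,GJYZ,LXZ}, which we state below.

\section{Results}

\subsection{Model Hamiltonian}

With $\hat c_j=(\hat c_{j,\uparrow},\hat c_{j,\downarrow})^{\rm T}$, the single-particle Hamiltonian is
\begin{equation}
\begin{split}
\hat H_0={}&\sum_j\big[\hat c_j^\dagger(it_s\sigma_y-t\sigma_z)\hat c_{j+1}+{\rm H.c.}\big]\\
&+\sum_j m_j\,\hat c_j^\dagger\sigma_z\hat c_j ,
\end{split}
\end{equation}
where $t,t_s>0$, $m_j=m_z+m_ov_j$, and
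\begin{equation}\label{v}
v_j=\cos(2\pi j/a_1)+\cos(2\pi j/a_2).
\end{equation}
We take $m_z>2t$, so that the unmodulated chain is trivial, and sweep $m_o>0$. A \textit{window} is a maximal interval of $m_o$ on which the bulk is gapped with winding number $\nu=1$. We denote the number of windows by $\mathcal W$.

In the eigenbasis of $\sigma_x$, the Hamiltonian is off-diagonal with block
\begin{equation}
Q=m_z+m_o\hat v-t_+S-t_-S^{-1}.
\end{equation}
Here $t_\pm=t\pm t_s$, $\hat v={\rm diag}(v_j)$, and $(S\psi)_j=\psi_{j+1}$. For $t_s<t$ we follow Ref.~\cite{DeG1} and set $\tau=\sqrt{t_+t_-}$ and $e^{2g}=t_+/t_-$. The substitution $\psi_j=e^{-gj}u_j$ turns $Q\psi=0$ into $hu=0$, where
\begin{equation}\label{h}
h=B+m_o\hat v,\qquad B=m_z-\tau(S+S^{-1}).
\end{equation}
Note that $B\ge m_z-2\tau>0$.

\subsection{Maximal number of reentrant phases}

Let $a_1,a_2\ge2$ be coprime integers and $q=a_1a_2$. For Bloch states with $\psi_{j+q}=z\psi_j$, expansion of the determinant gives
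\begin{align}
\det Q(z)&=D-t_+^qz-t_-^qz^{-1},\label{det}\\
D&={\rm Tr}\prod_{j=1}^q\begin{pmatrix}m_j&-t_+t_-\\1&0\end{pmatrix}.
\end{align}
As $z$ runs over the unit circle, Eq.~(\ref{det}) traces an ellipse centered at $D$. As in the periodic Kitaev chain~\cite{DeG2}, $\nu=1$ when
\begin{equation}\label{crit}
|D|<R\equiv t_+^q+t_-^q,
\end{equation}
and $\nu=0$ when $|D|>R$.

Let $N_-$ be the number of sites per supercell with $v_j<0$.

\medskip
\noindent\textbf{Result 1.} \textit{For all $t_s>0$ and $m_z>2t$,}
\begin{equation}\label{bound}
\mathcal W\le N_- .
\end{equation}
\textit{Suppose in addition that}
\begin{equation}\label{reg}
4\nmid a_1a_2\quad\text{or}\quad 1/a_1+1/a_2\le1/4 .
\end{equation}
\textit{Then $\mathcal W=N_-$, with trivial gapped phases between the windows, in both of the following regimes: (i) any $0<t_s<t$, once $m_z$ is large enough; (ii) any $m_z>2t$ outside a finite set, once $t_s$ is small enough.}
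\medskip

To prove Eq.~(\ref{bound}), write $Q(\pm1)=B_\pm+m_o\hat v$. The real matrices $B_\pm$ satisfy $B_\pm+B_\pm^\dagger\ge2(m_z-2t)>0$. In particular $\det B_+>0$, so $D>R$ at $m_o=0$. Each window therefore has two endpoints among the positive roots of the polynomial $D^2-R^2=\det Q(1)\det Q(-1)$. An endpoint shared by two windows is a multiple root. It suffices to show that each factor has at most $N_-$ positive roots, counted with multiplicity.

This follows from an inertia argument~\cite{Ostrowski}. A positive root $m_o$ corresponds to an eigenvalue $-1/m_o$ of $B_\pm^{-1}\hat v$. Let $\psi\ne0$ lie in the sum $\mathcal E$ of the generalized eigenspaces with negative eigenvalues. Then $\psi_s=\exp(sB_\pm^{-1}\hat v)\psi$ tends to zero as $s\to\infty$, while
\begin{equation}
\frac{d}{ds}\langle\psi_s,\hat v\psi_s\rangle=2\,{\rm Re}\langle\hat v\psi_s,B_\pm^{-1}\hat v\psi_s\rangle>0 .
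\end{equation}
Hence $\hat v$ is negative definite on $\mathcal E$, and $\dim\mathcal E\le N_-$. That the bound is attained is proved in Methods.

The number $N_-$ is easily evaluated. Label the sites by their residues $r$ modulo $a_1$ and $s$ modulo $a_2$, with $|r|\le a_1/2$ and $|s|\le a_2/2$. Then $v_j<0$ exactly when $|r|/a_1+|s|/a_2>1/2$. This requires $rs\ne0$, in which case coprimality excludes equality. Therefore
\begin{equation}\label{count}
\begin{split}
N_-={}&(a_1-1)(a_2-1)\\
&-4\,\#\Big\{r,s\ge1:\frac r{a_1}+\frac s{a_2}<\frac12\Big\}.
\end{split}
\end{equation}
This is the lattice-point formula for the absolute signature of the $(a_1,a_2)$ torus knot~\cite{Litherland}. It grows as $a_1a_2/2+O(a_1+a_2)$. For the pairs $(3,7)$, $(3,5)$ and $(2,5)$ studied in Ref.~\cite{Zhang}, the maximal numbers of windows are exactly $8$, $8$ and $4$.

\subsection{Infinitely many reentrant phases}

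We now keep the shape of the moir\'e pattern and detune its period $1/\omega$ from the lattice:
\begin{equation}\label{vq}
v_j=\cos(2\pi n_1\omega j)+\cos(2\pi n_2\omega j).
\end{equation}
Here $n_1<n_2$ are coprime positive odd integers. The potential of Ref.~\cite{Zhang} has $(n_1,n_2)=(3,7)$ and $\omega=1/21$.

\medskip
\noindent\textbf{Result 2.} \textit{For every irrational $\omega$ and every $0<t_s<t$, there are uncountably many $m_z>2t$ with $\mathcal W=\infty$. For each of them there is a monotone convergent sequence of moir\'e strengths such that the bulk is gapped between consecutive terms and $\nu$ switches between $0$ and $1$ at infinitely many terms.}
\medskip

We write $v_j=f(x+2\pi\omega j)$ with $f(x)=-\cos n_1x-\cos n_2x$, so that Eq.~(\ref{vq}) is the case $x=\pi$. The proof applies to every $x$ and makes no further use of parity. If one of $n_1,n_2$ is even, Result~2 therefore holds with the sign of Eq.~(\ref{vq}) reversed.

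Let $\lambda(\epsilon)$ be the Lyapunov exponent of $hu=0$ with $x$ replaced by $x+i\epsilon$. We call a point $(m_z,m_o)$ \textit{spectral} if $0$ lies in the spectrum of $h$. Let $\mathcal N$ be the number of negative-energy states of $h$ per site. It is continuous in the parameters and locally constant at nonspectral points. For these standard facts, and for the Thouless formula and Herman's bound used below, see Ref.~\cite{Damanik}.

Suppose that the solutions of $Q\psi=0$ split, with uniform exponential rates, into $s$ decaying and $2-s$ growing directions. Then $Q$ is invertible in the bulk. On a half chain the condition $\psi_0=0$ leaves the index $s-1$, which equals $\nu$~\cite{Prodan}. The transfer matrices of $h$ grow uniformly no faster than at the rate $\lambda(0)$~\cite{Furman}, and at a nonspectral point they have the uniform rates $\pm\lambda(0)$. The criterion of Ref.~\cite{DeG1} thus takes the form
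\begin{equation}\label{crit2}
\begin{aligned}
\lambda(0)<g&\ \Rightarrow\ \text{gapped},\ \nu=1,\\
\lambda(0)>g,\ \text{nonspectral}&\ \Rightarrow\ \text{gapped},\ \nu=0 .
\end{aligned}
\end{equation}

We use three known theorems, each valid for every irrational $\omega$.

(A) \textit{Global theory}~\cite{Avila}. The function $\lambda(\epsilon)\ge0$ is even, convex, piecewise linear with integer slopes, and continuous in the parameters. The transfer matrices at $\epsilon$ are uniformly hyperbolic exactly when $\lambda(\epsilon)>0$ and $\lambda$ is linear near $\epsilon$. This is an open condition, under which $\lambda$ is real analytic in the parameters and its slope is locally constant. At $\epsilon=0$ it holds exactly at nonspectral points.

(B) \textit{Multiplicative Jensen formula}~\cite{GJYZ}. Let $d=n_2$. The Aubry dual of $h$ has the same spectrum as $h$ and reads
\begin{equation}\label{dual}
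\begin{split}
(\tilde hu)_n={}&[m_z-2\tau\cos(k+2\pi\omega n)]u_n\\
&-\frac{m_o}2\sum_{i=1,2}(u_{n+n_i}+u_{n-n_i}).
\end{split}
\end{equation}
Let $\pm\tilde\lambda_i$, with $0\le\tilde\lambda_1\le\dots\le\tilde\lambda_d$, be the Lyapunov exponents of $\tilde hu=0$. Then
\begin{equation}\label{jensen}
\lambda(\epsilon)=\lambda(0)+\sum_{i=1}^d\max\{0,|\epsilon|-\tilde\lambda_i\}.
\end{equation}

(C) \textit{Gap opening}~\cite{LXZ}. Let the potential be a trigonometric polynomial. Suppose that at a spectral point $\lambda(0)>0$, the right slope of $\lambda$ at $0$ is one, and $\mathcal N\in\mathbb Z+\omega\mathbb Z$. Then $0$ is an edge of an open spectral gap of $h$.

Theorem (C) is from a recent preprint. At the end of Methods we derive a weaker form of Result~2 that does not use it.

Let $\mathcal U$ be the set of $(m_z,m_o)$ for which $\lambda(\epsilon)$ has slope exactly one on some interval. On that interval, write $\lambda(\epsilon)=\lambda_*+\epsilon$. By (A), $\mathcal U$ is open and $\lambda_*$ is real analytic on it. Convexity gives
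\begin{equation}\label{support}
\lambda(\epsilon)\ge\lambda_*+\epsilon\quad\text{for all }\epsilon .
\end{equation}
At a spectral point with $\lambda(0)>0$, the right slope at $0$ is a positive integer by (A). In $\mathcal U$ it must equal one, by convexity. Hence
\begin{equation}\label{onspec}
\lambda(0)=\max\{\lambda_*,0\}\quad\text{at spectral points of }\mathcal U .
\end{equation}

The transitions of Result~2 accumulate on the curve
\begin{equation}
F\equiv\lambda_*-g=0 .
\end{equation}
On the side $F<0$, every spectral point is topological by Eqs.~(\ref{crit2}) and (\ref{onspec}). In the Discussion we show that a gap of $h$ whose edge meets this curve contains a trivial phase, however small the gap is. In Methods we locate the curve and choose $m_z$ so that one sweep meets infinitely many of these phases.

\subsection{Robustness against disorder and interactions}

Choose finitely many values of $m_o$ with alternating $\nu$, from either result. Let $\Delta_0>0$ be the smallest distance of their bulk spectra from zero. A finite-range chiral perturbation of norm below $\Delta_0$ keeps $Q$ invertible and leaves the index unchanged. This covers weak disorder in $t$, $t_s$ and $m_z$. It also shows that the fixed potential (\ref{vq}) exceeds any prescribed number of windows on an open set of $(m_z,t_s)$.

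For a commensurate potential, we add the interaction $U\sum_j\hat n_{j,\uparrow}\hat n_{j,\downarrow}+V\sum_{j,\sigma}\hat n_{j,\sigma}\hat n_{j+1,\sigma}$ on a twisted ring of whole supercells. A gapped finite-range free-fermion system keeps a unique gapped ground state under finite-range interactions below a size-independent threshold~\cite{DeRoeck}. At half filling, the antiunitary map $\hat c_{j,\uparrow}\leftrightarrow\hat c^\dagger_{j,\downarrow}$ is a symmetry at each twist. The many-body Berry phase is therefore $0$ or $\pi$, and by continuity it keeps its noninteracting value $\pi\nu$. The alternation through $N_-$ topological phases thus survives weak $U$ and $V$, uniformly in the system size.

\section{Discussion}

We first explain why a renormalized Zeeman field captures neither result. At $t_s=t$ the criterion is $\tilde m_z<2t$, where $\tilde m_z$ is the geometric mean of $|m_j|$~\cite{Zhang}. In the commensurate case $\ln\tilde m_z$ is concave in $m_o$ between its singularities, so every window contains a point where some $m_j$ vanishes. Hence $\mathcal W$ is at most the number of \textit{distinct} negative values of $v_j$, which is two for the periods 3 and 7. For $t_s<t$, the hopping $\tau$ lifts the degeneracy of sites with equal $v_j$, and each site can acquire its own window. In the incommensurate case, the classical Jensen formula shows that $\tilde m_z$ is a semialgebraic function of $m_o$. The condition $\tilde m_z<2t$ then defines only finitely many intervals.

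The infinite sequence comes from a square-root singularity at the gap edges of $h$. Let $(m_z,\mu)\in\mathcal U$ have $F=0$, and suppose that $h$ has no spectrum in $(-\Delta,0)$. At $m_o=(1-\delta)\mu$ the operator becomes
\begin{equation}
h'=(1-\delta)h+\delta B .
\end{equation}
For small $\delta>0$ it has no spectrum in $(-\Delta/2,b\delta)$, where $b=m_z-2\tau$, and $\mathcal N$ is unchanged.

We now adapt the improved Combes--Thomas estimate of Ref.~\cite{BCH}. The shift $x\to x+i\epsilon$ adds to $h'$ an anti-Hermitian term of norm at most $C|\epsilon|$ and a Hermitian term of norm at most $C\epsilon^2$. Call the resulting operator $h'_\epsilon$. Splitting $\psi=\psi_++\psi_-$ according to the sign of $h'$, we find
\begin{equation}
\begin{split}
{\rm Re}\langle\psi_+-\psi_-,h'_\epsilon\psi\rangle\ge{}& b\delta\|\psi_+\|^2+\tfrac12\Delta\|\psi_-\|^2\\
&-2C|\epsilon|\,\|\psi_+\|\|\psi_-\|\\
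&-C\epsilon^2\|\psi\|^2 .
\end{split}
\end{equation}
The right side is positive definite for $|\epsilon|\le c\sqrt\delta$, with $c>0$ independent of $\delta$ and $x$. Thus $h'_\epsilon$ is bounded below in norm, and $h'_\epsilon u=0$ has no nonzero bounded solution for any $x$. This implies uniform hyperbolicity~\cite{Sacker}.

By (A), $\lambda(\epsilon)$ is linear and even on this range, and hence constant. Equation~(\ref{support}) and the analyticity of $\lambda_*$ give
\begin{equation}\label{sqrt}
\lambda(0)\ge\lambda_*+c\sqrt\delta\ge g-C'\delta+c\sqrt\delta>g
\end{equation}
for all small $\delta>0$. These points are gapped and trivial. If the gap is $(0,\Delta)$ instead, the same argument applies at $m_o=(1+\delta)\mu$.

\section{Conclusions}

We have determined the maximal number of reentrant topological phases for all commensurate moir\'e potentials obeying Eq.~(\ref{reg}), and bounded it for the remaining ones. We have also shown that an irrational detuning of the moir\'e period allows infinitely many transitions between gapped phases in one sweep. The additional windows can be narrow. Along an infinite sequence their widths and gaps tend to zero, so an experiment could resolve only a finite part of it. Our construction gives no explicit values of $m_z$ and does not determine the measure of the set they form. Two rationally independent frequencies and strong interactions remain open.

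\section*{Methods}

\subsection*{Attaining the commensurate bound}

Assume Eq.~(\ref{reg}) and $0\le t_s<t$. Label the periods so that $a_2$ is odd, and set $\alpha=2\pi/a_1$ and $\beta=2\pi/a_2$. With $r=m_z/m_o$ and $\kappa=\tau/m_o$, we have $D=m_o^qP(r)$, where
\begin{equation}
P(r)=\det[r+\hat v-\kappa(S+S^{-1})]_{z=i}.
\end{equation}
The roots of $P$ are real. They are simple, because a transfer matrix of determinant one cannot equal $i$ times the identity. For small $\kappa$, the largest $N_-$ roots lie near the positive values of $-v_j$. We claim that between any two consecutive ones
\begin{equation}\label{claim}
\max|P|\ge c\,\kappa^{q-1}.
\end{equation}

Call the sites sharing a negative value $v$ of the potential a \textit{cluster}. In the next subsection we show that a cluster is a single site, a mirror pair $\{\pm j\}$, or two mirror pairs at distance at least three from each other. Degenerate perturbation theory then gives the two roots belonging to a pair.

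If its sites are adjacent, the roots are $-v\pm\kappa+O(\kappa^2)$. Otherwise they are $-v+\kappa^2\Sigma+O(\kappa^3)$. Let $X$ and $Y$ be the two differences $v_{j\pm1}-v_j$. For a pair at distance two, with $X$ referring to the middle site, $\Sigma$ takes the values $1/Y$ and $1/Y+2/X$. For a \textit{distant} pair, at distance three or more, both roots have $\Sigma=\Sigma_j\equiv1/X+1/Y$. We also show below that two pairs in one cluster never share a value of $\Sigma$.

Consecutive roots that do not belong to one distant pair are thus separated by at least $c\kappa^2$. At their midpoint $|P|\ge c\kappa^4$ in a two-site cluster, where $q\ge6$, and $|P|\ge c\kappa^8$ in a four-site cluster, where $q\ge12$. Between clusters $|P|$ is of order one. Equation~(\ref{claim}) holds in all these cases.

Now let $r_1<r_2$ belong to a distant pair $\pm j$, with $0<j<q/2$. Deleting these two sites leaves two open arcs, with determinants $d_1$ and $d_2$. On $[r_1,r_2]$, an arc without cluster sites has $|d_i|\asymp1$. An arc containing the second pair has $|d_i|\asymp\kappa^4$, or $|d_i|\asymp\kappa^2$ if that pair is adjacent. The latter case requires odd $q$.

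Eliminating the arcs leaves a $2\times2$ Hermitian Schur complement. By reflection symmetry its diagonal entries have a common value $\xi$. Its off-diagonal entry has modulus $|\delta_1+i\delta_2|$, with $\delta_1=\kappa^{2j}/d_1$ and $\delta_2=\kappa^{q-2j}/d_2$. Thus
\begin{equation}
P=d_1d_2(\xi^2-\delta_1^2-\delta_2^2).
\end{equation}
The Schur complement increases strictly with $r$. Its upper eigenvalue therefore vanishes at $r_1$ and its lower one at $r_2$, so $\xi=0$ somewhere in between. At that point
\begin{equation}
|P|=\kappa^q\Big(\Big|\frac{\delta_1}{\delta_2}\Big|+\Big|\frac{\delta_2}{\delta_1}\Big|\Big),\qquad
\Big|\frac{\delta_1}{\delta_2}\Big|\asymp\kappa^{4j-q\pm p},
\end{equation}
where $p\in\{0,2,4\}$, and $p=2$ only for odd $q$.

The exponent can vanish only if $4\mid q$ and $j\in\{q/4,q/4\pm1\}$. The potential at these sites equals $1$ or $\cos\beta\pm\sin\alpha$. All three values are nonnegative under Eq.~(\ref{reg}), since then $\alpha+\beta\le\pi/2$. The exponent is therefore a nonzero integer, which proves Eq.~(\ref{claim}).

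For regime (i), consider $r=3$, the $N_--1$ critical points of $P$ between the largest $N_-$ roots, and $r=\frac12\min_{v_j<0}|v_j|$. For small $\kappa$ these form $N_-+1$ ordered continuous curves in the $(r,\kappa)$ plane. On them $P$ alternates in sign and $|P|\ge c\kappa^{q-1}$. A sweep at large $m_z$ follows the line $\kappa=\tau r/m_z$ and crosses the curves in order. At the crossings $|D|\ge cm_o\tau^{q-1}>R$, since $m_o\ge m_z/3$. By Eq.~(\ref{crit}), a window lies between each two successive crossings.

For regime (ii), first set $t_s=0$. The positive roots of $D\mp R$ then correspond to the $N_-$ negative eigenvalues of the Hermitian matrix $B_\pm^{-1/2}\hat vB_\pm^{-1/2}$. These can be labeled as analytic algebraic functions of $m_z>2t$. They are distinct at large $m_z$ by the preceding paragraph, and hence distinct outside a finite set. There $D^2-R^2$ changes sign $2N_-$ times, and the sign changes persist for small $t_s>0$.

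\subsection*{Degeneracies of the moir\'e potential}

The fields $\mathbb Q(e^{i\alpha})$ and $\mathbb Q(e^{i\beta})$ intersect in $\mathbb Q$, so an algebraic integer lying in both is an ordinary integer. Moreover, $1-\zeta$ divides $a$ whenever $\zeta^a=1$ and $\zeta\ne1$. Consequently a nonzero $2\cos j\alpha-2\cos l\alpha$ divides $a_1^2$, and a nonzero $2\cos j\alpha$ divides $2a_1$. The same holds for $\beta$ and $a_2$.

Suppose that $v_j=v_l$, and put $y=2\cos j\beta$ and $y'=2\cos l\beta$. Then $n=y-y'$ is an integer. If $n\neq0$, it divides both $a_1^2$ and $a_2^2$, so $n=\pm1$. The automorphism $e^{i\beta}\to e^{2i\beta}$ gives $y^2-y'^2=n$, and hence $y+y'=1$. One of $y,y'$ then vanishes, which is impossible for odd $a_2$.

Both cosines therefore agree separately. The cluster is $\{\pm j,\pm j'\}$, where $j'\equiv j$ modulo $a_1$ and $j'\equiv-j$ modulo $a_2$. It has four sites exactly when $\sin j\alpha\,\sin j\beta\ne0$. In that case $a_1,a_2\ge3$, and the distances between the two pairs are nonzero multiples of $a_1$ or $a_2$.

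For a four-site cluster, the addition formulas give
\begin{equation}
\Sigma_j=\frac{X+Y}{XY},\qquad \Sigma_{j'}=\frac{X+Y}{XY+G},
\end{equation}
with $G=4\sin j\alpha\,\sin\alpha\,\sin j\beta\,\sin\beta\ne0$. Two distant pairs can thus share $\Sigma$ only if $X+Y=0$. This means
\begin{equation}
2\cos j\beta\,(2-2\cos\beta)=-2\cos j\alpha\,(2-2\cos\alpha).
\end{equation}
The common value would be a nonzero integer dividing $2a_1^3$ and $2a_2^3$, and hence dividing $2$. For $a_2\ge9$ its modulus is at most $8\sin^2(\pi/9)<1$. For $a_2=3,5,7$, the factor $2-2\cos\beta$ has norm $a_2^2$ and cannot divide $2$. Both cases are contradictory.

It remains to treat pairs at distance two, namely $\{\pm1\}$ and $\{q/2\pm1\}$. Such a pair shares a value of $\Sigma$ with a distant partner only if
\begin{equation}\label{coinc}
Y^2=G\quad\text{or}\quad Y^2=-G(1+2Y/X).
\end{equation}

The pair $\{\pm1\}$ has $v<0$ only if $1/a_1+1/a_2>1/2$. Under Eq.~(\ref{reg}), the only four-site case has periods 3 and 5, with the distant partner $\{\pm4\}$. There $X=2.19\ldots$, $Y=-\sqrt5/2$ and $G=2.71\ldots$, so Eq.~(\ref{coinc}) fails.

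For the pair $\{q/2\pm1\}$, the period $a_1$ is even and at least $6$, and the partner is distant. We have $G=-4\sin^2\alpha\sin^2\beta<0$, $X=\cos\alpha-\cos\beta$, and $Y=X(1-2\cos\alpha-2\cos\beta)$. Equation~(\ref{coinc}) reduces to
\begin{equation}
Y^2=|G|(3-4\cos\alpha-4\cos\beta).
\end{equation}
For $a_2\ge5$ the right side is negative. For $a_2=3$ the equation reads $(2w+1)^2(1-w)=3(1+w)(5-4w)$, with $w=\cos\alpha\in[1/2,1)$. The left side is below $9/2$ and the right side is above it. This completes the proof of Result~1.

\subsection*{Slope one at the spectral edge}

We now turn to Result~2. For $m_z>2\tau$, define
\begin{equation}
\mu_0(m_z)=-1/\inf{\rm spec}(B^{-1/2}\hat vB^{-1/2}).
\end{equation}
This function is continuous, and $\mu_0\ge(m_z-2\tau)/2$. The operator $h$ is strictly positive for $0\le m_o<\mu_0$. The point $m_o=\mu_0$ is spectral with $\mathcal N=0$, and $\mathcal N>0$ beyond it. We claim that
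\begin{equation}\label{edge}
(m_z,m_o)\in\mathcal U\quad\text{for }0<m_o\le\mu_0(m_z).
\end{equation}
The proof is a Perron--Frobenius argument of the kind used for random walks on strips~\cite{BG}.

Let $m_o<\mu_0$. The dual operator (\ref{dual}) is strictly positive and has nonpositive off-diagonal entries. By the Neumann series, its restriction to a half line has an inverse with nonnegative, exponentially decaying entries. Any data on the sites $1-d,\dots,0$ therefore extend uniquely to a decaying solution on $n\ge1$, which is nonnegative if the data are. For almost every $k$, this $d$-dimensional space of solutions has the decay rates $\tilde\lambda_1,\dots,\tilde\lambda_d$. Successive blocks of $d$ sites are related by ${\bf u}_l=K_l{\bf u}_{l-1}$, with nonnegative matrices $K_l$.

A nonnegative solution obeys $u_n\ge\rho\,u_{n\pm n_i}$ for $n\ge1$, where $\rho=\min\{1/2,m_o/(2m_z+4\tau)\}$. By coprimality, the steps $+n_1$ and $-n_2$ connect the sites $1,\dots,n_1+n_2$ in a single cycle. Each boundary site is joined to one of them by a step $+d$. Hence all entries of $K_l$ are positive, and two entries of one column have ratio at least $\vartheta=\rho^{n_1+n_2}$.

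Let ${\bf w}_l$ be the solution with data $(1,\dots,1)$. The componentwise ratio ${\bf u}_l/{\bf w}_l$ evolves by the stochastic matrices
\begin{equation}
(\Pi_l)_{ab}=(K_l)_{ab}\,({\bf w}_{l-1})_b/({\bf w}_l)_a .
\end{equation}
They satisfy $(\Pi_l)_{ab}\ge\vartheta^2(\Pi_l)_{1b}$, so each step reduces the spread of the ratio by a factor $1-\vartheta^2$. The ratio thus converges to a constant that depends linearly on the data. On the $(d-1)$-dimensional subspace where this constant vanishes, $\|{\bf u}_l\|\le C(1-\vartheta^2)^l\|{\bf w}_l\|$. Therefore
\begin{equation}
\tilde\lambda_2-\tilde\lambda_1\ge\vartheta^2/d .
\end{equation}
By Eq.~(\ref{jensen}), $\lambda(\epsilon)$ has slope one on $[\tilde\lambda_1,\tilde\lambda_2]$. As $m_o\uparrow\mu_0$, these intervals stay bounded and their lengths stay away from zero. Continuity of $\lambda$ then gives a slope-one interval at $\mu_0$ as well, which proves Eq.~(\ref{edge}).

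As $m_o\to0$ at fixed $\epsilon$, the exponent $\lambda(\epsilon)$ tends to a value independent of $\epsilon$. Equation~(\ref{support}) then forces $\lambda_*\to-\infty$. So at each fixed $m_z$, the function $F$ is analytic and nonconstant in $m_o$ on an open interval containing $(0,\mu_0]$.

\subsection*{Locating the accumulation curve}

We first show that $F$ changes sign along the edge $m_o=\mu_0(m_z)$. For $m_o<\mu_0$, the Thouless formula reads $\lambda(0)=\mathcal T\ln(h/\tau)$, where $\mathcal T$ is the trace per site. At $m_z=2t$ and $m_o=0$ it gives $\lambda(0)=g$. The first derivative in $m_o$ vanishes there, because $f$ has zero mean. The second derivative is
\begin{equation}
-\mathcal T\big[(h^{-1/2}\hat vh^{-1/2})^2\big]<0
\end{equation}
throughout $0\le m_o<\mu_0$. Hence $\lambda_*\le\lambda(0)<g$ at the edge for $m_z=2t$. By continuity, $F<0$ at the edge for some $m_z=z_0>2t$. On the other hand, Herman's bound $\lambda(0)\ge\ln(m_o/2\tau)$ and Eq.~(\ref{onspec}) give $F>0$ at the edge for some large $m_z=z_1$.

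Consider the strip $z_0\le m_z\le z_1$, $0\le m_o-\mu_0(m_z)\le\eta$. For small $\eta$ it lies in $\mathcal U$, and $F$ has opposite signs on its two ends. Moreover, $\mathcal N=0$ on its lower side and $\mathcal N\ge\ell_0>0$ on its upper side. By the Poincar\'e--Miranda theorem, the equations $F=-\eta'$ and $\mathcal N=\ell$ have a common solution in the strip for every $0<\ell<\ell_0$ and every small $\eta'>0$. Letting $\eta'\to0$, we see that $\mathcal N$ takes all these values on the boundary of $\{F<0\}$.

Since $F$ is nonconstant in $m_o$, the Weierstrass preparation and Puiseux theorems describe its zero set near each zero. It consists of that point and finitely many disjoint continuous graphs over one-sided intervals of $m_z$. Between the graphs $F$ has constant sign. Finitely many such neighborhoods cover the zeros in the strip. One graph therefore contains boundary points of $\{F<0\}$ with different values of $\mathcal N$.

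We obtain a compact interval $J\subset(2t,\infty)$, a continuous function $\mu$ on $J$, a sign $s$, and $\delta_0>0$ such that
\begin{equation}\label{arc}
F(z,\mu(z))=0,\qquad F(z,(1+s\delta)\mu(z))<0
\end{equation}
for all $z\in J$ and $0<\delta\le\delta_0$. In addition, $n(z)=\mathcal N(z,\mu(z))$ is not constant on $J$.

\subsection*{Construction of the infinite sequence}

We take $s=-1$. For $s=+1$, one reverses the inequalities on $\mathcal N$ and exchanges the gaps $(-\Delta,0)$ and $(0,\Delta)$.

Choose $\ell\in\mathbb Z+\omega\mathbb Z$ strictly between the extreme values of $n$. Let $J^*$ be a component of $\{z\in J:n(z)>\ell\}$. It has an endpoint $z^*$ with $n(z^*)=\ell$. The point $(z^*,\mu(z^*))$ is spectral, because $\mathcal N$ is not locally constant there. By Eq.~(\ref{onspec}) it has $\lambda(0)=g>0$, and the right slope of $\lambda$ is one.

Theorem (C) shows that $0$ is a gap edge at this point. A gap $(0,\Delta)$ would force $\mathcal N\le\ell$ nearby, so the gap is $(-\Delta,0)$. By Eq.~(\ref{sqrt}), we can choose an arbitrarily small $\delta>0$ such that $(z^*,(1-\delta)\mu(z^*))$ is nonspectral and trivial, with $\mathcal N=\ell$.

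These properties are open, so they also hold at $(z,(1-\delta)\mu(z))$ for $z\in J^*$ close to $z^*$. For such $z$ we have $\mathcal N>\ell$ at $\mu(z)$. By continuity of $\mathcal N$, a spectral point lies strictly between $(1-\delta)\mu(z)$ and $\mu(z)$. It is topological by Eqs.~(\ref{crit2}), (\ref{onspec}) and (\ref{arc}). The sweep at $m_z=z$ thus meets both gapped phases in $[(1-\delta)\mu(z),\mu(z))$.

Since $n>\ell$ on $J^*$ and $n\to\ell$ at $z^*$, these values of $z$ include two disjoint compact intervals on which $n$ is nonconstant. We repeat the construction in each of them, with $\delta$ at most half as large, and continue indefinitely. Each infinite branch of nested intervals contains a point $m_z$, and different branches give different points. For each of these uncountably many $m_z$, both gapped phases accumulate at $\mu=\mu(m_z)$. Hence $\mathcal W=\infty$.

Finally, every spectral point in $I=[(1-\delta_0)\mu,\mu)$ has $\lambda(0)<g$. By Eq.~(\ref{crit2}), the bulk is gapped on $I$ except at zeros of $\lambda(0)-g$. If these zeros accumulated inside $I$, analyticity would give $\lambda(0)=g$ on a maximal interval of nonspectral points. Its upper endpoint would be a spectral point of $I$ with $\lambda(0)=g$, which is impossible. The zeros therefore form a monotone sequence converging to $\mu$. This completes the proof of Result~2.

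\subsection*{A version without theorem (C)}

Goldstein and Schlag~\cite{GS} proved that if the Lyapunov exponent of an analytic potential is positive on a rectangle of frequencies and energies, then for almost every such frequency the spectrum contains no interval of those energies. The exponent is jointly continuous at irrational frequencies~\cite{BJ}. Hence, for almost every $\omega$ and all rational $m_o/\tau$, gaps are dense wherever the exponent is positive.

The quantities $\lambda_*$ and $\mathcal N$ depend only on $m_z/\tau$ and $m_o/\tau$. Given $0<t_s<t$, start from a zero of $F$ on the edge $\mu_0$ with $m_z>2t$. At this $m_z$, uncountably many spectral points lie arbitrarily close to $\mu_0$, while the zeros of $\partial\lambda_*/\partial m_o$ are isolated. Since the spectrum varies continuously, there is a nearby spectral point with $\partial\lambda_*/\partial m_o\ne0$ and rational $m_o/\tau$.

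Now vary $m_z/\tau$ at fixed $m_o/\tau$, and adjust $t_s$ to keep $F=0$. Equation~(\ref{arc}) holds along a short piece of this path. On it $\mathcal N$ is the nonconstant integrated density of states of a single operator, whose values in open gaps are dense in its range. Choosing $\ell$ among these values replaces theorem (C) in the construction above. Thus, for almost every $\omega$ and a dense set of $t_s\in(0,t)$, there is some $m_z>2t$ with $\mathcal W=\infty$.

\section*{Data availability}
No numerical or experimental data were generated.

\end{document}
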